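\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{tikz}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\e}{\mathbf{e}}

\title[Caldero-Chapoton algebras and the Ptolemy relation]
{On the Caldero-Chapoton algebras of a polygon with one orbifold point:
a proof by the Ptolemy relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
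\subjclass[2020]{16G20 (primary), 13F60 (secondary)}
\keywords{Caldero-Chapoton algebras, generalized cluster algebras, orbifold points,
Ptolemy relation}

\begin{document}

\begin{abstract}
Labardini-Fragoso and Velasco proved that the Caldero-Chapoton algebra attached to any
triangulation of a polygon with one orbifold point of order three is a generalized
cluster algebra. We give a short and elementary proof. A single expansion shows that the
Caldero-Chapoton functions of all indecomposable representations, rigid or not, are the
$2\times2$ minors of a matrix with two rows, and the theorem is then read off from the
Pl\"ucker relations. We also recover the bijection between generalized cluster variables
and $E$-rigid indecomposable decorated representations.
\end{abstract}

\maketitle

\section{Introduction}

Cluster variables are defined by a recursion. Caldero and Chapoton \cite{CC} found, for
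Dynkin quivers, a closed formula for them in terms of Euler characteristics of quiver
Grassmannians. The formula makes sense for every representation of a quiver with
relations, and Cerulli Irelli, Labardini-Fragoso and Schr\"oer \cite{CLS} called the
algebra generated by all the resulting Laurent polynomials a \emph{Caldero-Chapoton
algebra}. In another direction, Chekhov and Shapiro \cite{CS} were led by surfaces with
orbifold points to \emph{generalized cluster algebras}, whose exchange polynomials may
have more than two terms.

Labardini-Fragoso and Velasco \cite{LV} connected the two constructions. For $n\geq2$, let
$\Sigma_n$ be a disk with $n+1$ marked points on its boundary and one orbifold point of
order three. A triangulation $\tau$ of $\Sigma_n$ determines an algebra $\Lambda(\tau)$,
whose quiver has a loop, an exchange matrix $B(\tau)$, and a decorated representation
$M(j)$ of $\Lambda(\tau)$ for each arc $j$. Our purpose is to give a simpler proof of
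their main result \cite[Theorems 1.1 and 11.4]{LV}; see Theorem \ref{main} for the
detailed statement.

\begin{theorem}[Labardini-Fragoso--Velasco]\label{intro}
Let $\tau$ be any triangulation of $\Sigma_n$. The Caldero-Chapoton algebra
$\A_{\Lambda(\tau)}$ equals the generalized cluster algebra $\A(B(\tau))$, which up to
isomorphism does not depend on $\tau$. Its cluster variables are the Caldero-Chapoton
functions of the representations $M(j)$.
\end{theorem}

Let us describe the known approaches. The proof in \cite{LV} transfers the problem to a
cluster-tilted algebra of type $A_{3n}$ by means of Galois coverings of module categories
\cite{BL}. It then uses the categorification of cluster algebras of type $A$
\cite{CC,CCS}, mutation of representations \cite{DWZ}, and the exchange polynomials of
orbit cluster algebras \cite{PS}. The identification of cluster variables with
Caldero-Chapoton functions has since been extended to all unpunctured surfaces with
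orbifold points of order three. Labardini-Fragoso and Mou \cite{LM} did this with
scattering diagrams and motivic Hall algebras, and Banaian and Valdivieso \cite{BV} by a
comparison with the snake graph formula of Banaian and Kelley \cite{BK}. Li \cite{Li}
obtains a version with a parameter from cluster tubes, for one choice of initial seed, by
checking the exchange relations case by case.

We prove directly that the Caldero-Chapoton functions of the indecomposable
representations of $\Lambda(\tau)$ satisfy the Ptolemy relations of a $(3n+3)$-gon. The
minor attached to a diagonal with $s$ crossings expands into $2^s$ terms. A term is
nonzero exactly when it comes from a subrepresentation, and it is then the monomial
prescribed by the Caldero-Chapoton formula. This computation is the same for all
triangulations and all diagonals. None of the results in the previous paragraph is used.
We quote only two classical theorems, which \cite{LV} also needs: the classification of
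modules over a string algebra, and the fixed point formula for Euler characteristics.

Several of the ideas are borrowed. The polygon model and the derivation of identity
\eqref{long} come from \cite{LV}; see also \cite{PS}. The description of strings by curves
goes back to \cite{CCS,ABCP}, the use of minors to \cite{FZ}, and the torus action on the
Grassmannians of a string module to \cite{CI}; such an action is used in \cite{LV} too.
Our expansion is Schiffler's $T$-path formula \cite{S1}, in the complete form of
\cite{MS,S2}. For surfaces without orbifold points, its relation with submodules was
studied in \cite{S2,BZ}, and a related formula with $2\times2$ matrices appears in
\cite{ADSS}. What we add is a short derivation that takes place over $\Lambda(\tau)$
itself, with the loop present.

The paper is arranged as follows. Sections \ref{background} and \ref{polygons} contain
the definitions. In Section \ref{reps} we list the indecomposable representations of
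$\Lambda(\tau)$ and compute their Euler characteristics and $g$-vectors. Theorem
\ref{intro} is proved in Section \ref{proof}. Section \ref{rigid}, on which that proof
does not depend, recovers the complementary result of \cite{LV} about $E$-rigid
representations. Section \ref{example} gives an example.

\section{Background}\label{background}

In this section we fix our conventions, which agree with those of \cite{LV}, and state
the two theorems that we quote.

\subsection{Caldero-Chapoton functions and algebras}

Let $Q$ be a quiver with vertices $1,\dots,n$. We write $a\colon t(a)\to h(a)$ for an
arrow and compose paths from right to left. Let $C_Q=(c_{ij})$, where $c_{ij}$ is the
number of arrows $j\to i$ minus the number of arrows $i\to j$. Let $\Lambda=\C Q/I$ with
$I$ admissible, and let $S_i$ be the simple module at $i$. A \emph{decorated
representation} is a pair $\mathcal M=(M,V)$, with $M$ a finite-dimensional left
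$\Lambda$-module and $V=(V_1,\dots,V_n)$ a tuple of finite-dimensional vector spaces. We
write $M$ for $(M,0)$. The \emph{$g$-vector} and the \emph{Caldero-Chapoton function} of
$\mathcal M$ are
\begin{align*}
g_i(\mathcal M)&=-\dim\Hom_\Lambda(S_i,M)+\dim\Ext^1_\Lambda(S_i,M)+\dim V_i,\\
\CC_\Lambda(\mathcal M)&=\x^{g(\mathcal M)}\sum_{\e}\chi(\Gr_\e(M))\,\x^{C_Q\e},
\end{align*}
where $\Gr_\e(M)$ is the variety of subrepresentations with dimension vector $\e$. The
\emph{Caldero-Chapoton algebra} $\A_\Lambda$ is the $\C$-subalgebra of
$\mathcal F=\C(x_1,\dots,x_n)$ generated by all these functions.

\begin{theorem}[Bia{\l}ynicki-Birula \cite{BB}]\label{BB}
If $\C^*$ acts algebraically on a complex projective variety $Y$, then
$\chi(Y)=\chi(Y^{\C^*})$.
\end{theorem}

Let $\C^*$ act on $M\oplus N$ by scaling $N$. The fixed subrepresentations are the direct
sums of a subrepresentation of $M$ and one of $N$. As $g$-vectors are additive,
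$\CC_\Lambda$ takes direct sums to products. So $\A_\Lambda$ is generated by the functions
of the indecomposable decorated representations. These are the indecomposable modules and
the \emph{negative simples} $\mathcal S_i^-=(0,S_i)$, for which
$\CC_\Lambda(\mathcal S_i^-)=x_i$.

\subsection{String algebras}

Suppose that $I$ is generated by paths. Then $\Lambda$ is a \emph{string algebra} if at
most two arrows start and at most two end at each vertex, and for each arrow $a$ there is
at most one arrow $b$ with $ba\notin I$ and at most one arrow $c$ with $ac\notin I$. A
\emph{string} is a walk in $Q$ of length $\geq0$, using arrows in either direction, in
which no step undoes the previous one and which contains no path of $I$, forwards or
backwards. Its \emph{string module} has a basis vector for each visit to a vertex. The
arrow used in a step sends the vector at its tail to the vector at its head, and arrows
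act on basis vectors as zero otherwise.

\begin{theorem}[Butler--Ringel {\cite[Section 3]{BR}}]\label{BR}
If a string algebra has finitely many strings, then taking string modules is a bijection
from strings up to reversal to isomorphism classes of indecomposable modules.
\end{theorem}

\subsection{Generalized cluster algebras}

Fix positive integers $d_1,\dots,d_n$ and put $D=\diag(d_1,\dots,d_n)$. A \emph{seed} is a
pair $(B,\mathbf y)$, where $B=C_QD$ for a quiver $Q$ without $2$-cycles (loops are
ignored) and $\mathbf y=(y_1,\dots,y_n)$ freely generates the field $\mathcal F$ over $\C$.
\emph{Mutation} at $k$ replaces $y_k$ by the element $y_k'$ given by
\begin{equation}\label{exchange}
y_ky_k'=\sum_{l=0}^{d_k}u^lv^{d_k-l},\qquad
u=\prod_{k\to i,\ i\neq k}y_i,\qquad v=\prod_{i\to k,\ i\neq k}y_i,
\end{equation}
and changes $B$ by the Fomin--Zelevinsky rule. In terms of $Q$, this rule adds $d_k$
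arrows $i\to j$ for each path $i\to k\to j$, reverses the arrows at $k$, and cancels
$2$-cycles. The \emph{cluster variables} are the entries of the tuples obtained from
$(B,\x)$ by iterated mutation, and the \emph{generalized cluster algebra} $\A(B)$ is the
$\C$-algebra that they generate. (If both $\A(B)$ and $\A_\Lambda$ are generated over $\Z$
instead, our proof is unchanged.)

\section{Polygons with one orbifold point}\label{polygons}

\subsection{Arcs and triangulations}

We describe $\Sigma_n$ as in \cite[Section 8]{LV}. Put $m=n+1$. Let $P$ be a regular
$3m$-gon whose vertices are labelled counterclockwise by the integers modulo $3m$, and let
$\rho$ be the rotation $p\mapsto p+m$. Then $\Sigma_n=P/\langle\rho\rangle$. A
\emph{chord} $[p,q]$ is a side or a diagonal of $P$. It is \emph{short} if it can be
written with $p<q\leq p+m$, and \emph{long} otherwise. Thus the long chords are the
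$[p,q+m]$ with $p<q<p+m$.

The \emph{arcs} of $\Sigma_n$ are the orbits of short diagonals, and the \emph{pending}
arcs are the orbits of the diagonals $[p,p+m]$. A \emph{triangulation} $\tau$ of
$\Sigma_n$ is the set of the $n$ orbits of diagonals in a $\rho$-invariant triangulation
$T$ of $P$. An \emph{edge} of $T$ is a diagonal of $T$ or a side of $P$. There is one
$\rho$-invariant triangle in $T$, the \emph{central triangle}; we may label $P$ so that
its vertices are $0,m,2m$. Its sides cut off three closed $(m+1)$-gons, which we call
\emph{sectors}. Each sector contains exactly one edge from each orbit of edges of $T$.

\subsection{The algebra and the matrix of a triangulation}

The quiver $Q(T)$ has the diagonals of $T$ as vertices, and an arrow $\delta\to\delta'$
whenever $\delta'$ follows $\delta$ clockwise in a triangle of $T$. The group
$\langle\rho\rangle$ acts freely on $Q(T)$, and $Q(\tau)$ is the quotient. The three
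arrows of the central triangle become a loop $\varepsilon$ at the pending arc. Set
\[
\Lambda(\tau)=\C Q(\tau)/I,\qquad B(\tau)=C_{Q(\tau)}D.
\]
Here $I$ is generated by the images of the paths of length two that lie within one
triangle, and $d_k$ is $2$ for the pending arc and $1$ for the other arcs. Up to scalars,
the generators of $I$ are the cyclic derivatives of the potential used in \cite{LV}. The
proof of Lemma \ref{indec} shows that $I$ contains all sufficiently long paths, so there
is no need to complete the path algebra.

The \emph{flip} of an arc of $\tau$ replaces it by the only other arc that yields a
triangulation. The following fact is well known, see \cite{CS,LM}.

\begin{lemma}\label{flips}
Flipping an arc $k$ changes $B(\tau)$ by mutation at $k$. Any two triangulations of
$\Sigma_n$ are connected by flips.
\end{lemma}

\begin{proof}
In the cycles below, sides of $P$ and the arrows at them are to be omitted. A non-pending
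arc $k$ is flipped inside a quadrilateral of a sector, with sides $a,b,c,d$ in clockwise
order. The cycles $a\to b\to k\to a$ and $c\to d\to k\to c$ are replaced by
$b\to c\to k\to b$ and $d\to a\to k\to d$, which is mutation with $d_k=1$.

Let $k$ be pending, let $0,q,m$ be the other triangle on $[0,m]$, and let $i,j$ be the
orbits of $[0,q],[q,m]$. The flip makes $q,q+m,q+2m$ the central triangle. It replaces
$i\to k\to j\to i$ by the opposite cycle, which is mutation with $d_k=2$.

Flips of the first kind connect all triangulations of a sector, as in any convex polygon.
In particular they let us choose any $0<q<m$, so every central triangle can be reached.
\end{proof}

\section{The representations of $\Lambda(\tau)$}\label{reps}

From now on we fix $\tau$ and $T$, and write $Q=Q(\tau)$ and $\Lambda=\Lambda(\tau)$. In
this section we attach a decorated representation to every chord and compute the
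ingredients of its Caldero-Chapoton function.

Let $\gamma=[p,q]$ be a chord that is not an edge of $T$. Going from $p$ to $q$, it passes
through triangles $\Delta_0,\dots,\Delta_s$ and crosses diagonals
$\delta_1,\dots,\delta_s$, with $\delta_k$ between $\Delta_{k-1}$ and $\Delta_k$. Let
$l_k$ and $r_k$ be the endpoints of $\delta_k$ to the left and to the right of $\gamma$,
and put $r_0=p$ and $l_{s+1}=q$; see Figure \ref{strip}. For $0<k<s$, the triangle
$\Delta_k$ contains the arrow
\begin{equation}\label{turn}
\delta_k\to\delta_{k+1}\ \text{ if } l_k=l_{k+1}\ \text{(a \emph{left turn})},\qquad
\delta_k\leftarrow\delta_{k+1}\ \text{ if } r_k=r_{k+1}\ \text{(a \emph{right turn})}.
\end{equation}
These arrows form a walk in $Q(T)$. Let $M(\gamma)$ be the string module of its image in
$Q$, with basis $z_1,\dots,z_s$; the vector $z_k$ lies at the orbit of $\delta_k$. Call
$S\subseteq\{1,\dots,s\}$ \emph{closed} if no arrow \eqref{turn} goes from an index in $S$
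to an index outside $S$. Equivalently, the $z_k$ with $k\in S$ span a subrepresentation.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1,>=latex]
\coordinate (p) at (0,0);      \coordinate (q) at (6,0);
\coordinate (la) at (2,1.3);   \coordinate (lb) at (4.7,1.1);
\coordinate (ra) at (1.3,-1.1);\coordinate (rb) at (4,-1.3);
\draw (p)--(la)--(lb)--(q)--(rb)--(ra)--cycle;
\draw (la)--(rb);
\draw[line width=1.6pt] (p)--(la)--(ra);
\draw[line width=1.6pt] (lb)--(rb)--(q);
\draw[dashed,blue] (p)--(q);
\draw[->,red] (1.85,0.5)--(2.5,0.5);
\draw[->,red] (4.15,-0.5)--(3.5,-0.5);
\node[left] at (p) {$p=r_0$};       \node[right] at (q) {$q=l_4$};
\node[above] at (la) {$l_1=l_2$};   \node[above] at (lb) {$l_3$};
\node[below] at (ra) {$r_1$};       \node[below] at (rb) {$r_2=r_3$};
\node[blue,above] at (5,0) {$\gamma$};
\end{tikzpicture}
\caption{A chord with $s=3$. The edges $[r_k,l_{k+1}]$ are drawn thick.}
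\label{strip}
\end{figure}

If $\gamma$ is a diagonal of $T$ with orbit $i$, put $M(\gamma)=\mathcal S_i^-$. If it is
a side of $P$, put $M(\gamma)=0$. For every chord $\gamma=[p,q]$ define
\[
X(\gamma)=X(p,q)=\CC_\Lambda(M(\gamma)),\qquad\text{and set}\quad X(p,p)=0 .
\]
The function $X$ is symmetric and $\rho$-invariant. It equals $x_i$ on the diagonals of
$T$ in the orbit $i$, and $1$ on the sides of $P$. If an arc $j$ is the orbit of $\gamma$,
we also write $M(j)$ and $X(j)$; this $M(j)$ is the arc representation of \cite{LV}.

\begin{lemma}\label{indec}
The map $\gamma\mapsto M(\gamma)$ is a bijection from the orbits of diagonals of $P$ to the
isomorphism classes of indecomposable decorated representations of $\Lambda$.
\end{lemma}

\begin{proof}
Walks in $Q$ lift to $Q(T)$, uniquely up to a power of $\rho$. A diagonal of $T$ lies in
two triangles, each of which gives it at most one incoming and one outgoing arrow. A path
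of length two is a relation exactly when both of its arrows come from the same triangle.
So the conditions on arrows in the definition of a string algebra hold, and a walk is a
string exactly when consecutive steps of its lift lie in different triangles.

The lifts of strings are therefore the sequences $\delta_1,\dots,\delta_s$ of diagonals
met along the non-backtracking paths $\Delta_0,\dots,\Delta_s$, $s\geq1$, in the tree dual
to $T$. Each such path is followed by exactly one chord, which joins the vertex of
$\Delta_0$ opposite to $\delta_1$ with the vertex of $\Delta_s$ opposite to $\delta_s$.
Hence there are finitely many strings, $I$ is admissible, and Theorem \ref{BR} applies.
The diagonals of $T$ account for the negative simples.
\end{proof}

In the next two lemmas, $\gamma$ is not an edge of $T$ and $M=M(\gamma)$.

\begin{lemma}\label{euler}
The Euler characteristic $\chi(\Gr_\e(M))$ is the number of closed sets that span a
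subrepresentation of dimension vector $\e$.
\end{lemma}

\begin{proof}
The chord $\gamma$ passes through the central triangle at most once. So the $\delta_k$ lie
in at most two sectors, and $\varepsilon$ is nonzero on at most one $z_k$. Let
$\zeta\in\C^*$ multiply $z_k$ by $\zeta$ if $\delta_k$ is in the sector of $\delta_1$, and
fix $z_k$ otherwise. This map commutes with $\varepsilon$ up to a nonzero scalar and with
all other arrows exactly, so it acts on $\Gr_\e(M)$. Each $M_i$ has at most one basis
vector from each sector, so its weight spaces have dimension at most one. The fixed points
are thus the subrepresentations spanned by basis vectors. Apply Theorem \ref{BB}.
\end{proof}

\begin{lemma}\label{gvector}
We have $\displaystyle
\x^{g(M)}=\prod_{k=0}^{s}X(r_k,l_{k+1})\Big/\prod_{k=1}^{s}X(\delta_k)$.
\end{lemma}

\begin{proof}
For an arrow $a$ of $Q$, let $a^+$ be the arrow such that $a^+a$ is a relation, and put
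$a^+=0$ if there is none. For instance $\varepsilon^+=\varepsilon$. Let $P_i$ be the
projective cover of $S_i$. Since the relations are paths of length two,
$\rad P_i=\bigoplus_{t(a)=i}\Lambda a$ and $\Lambda a\cong P_{h(a)}/\Lambda a^+$. The exact
sequence
\[
0\to\Hom_\Lambda(S_i,M)\to M_i\to\Hom_\Lambda(\rad P_i,M)\to\Ext^1_\Lambda(S_i,M)\to0
\]
then gives
\[
g_i(M)=-\dim M_i+\sum_{t(a)=i}\dim\{z\in M_{h(a)}: a^+z=0\}.
\]
The term $-\dim M_i$ gives the denominator in the statement. The kernels are spanned by
basis vectors. So the sum counts the arrows $\eta\to\delta_k$ of $Q(T)$, with $\eta$ in the
orbit $i$, such that the side following $\delta_k$ in the triangle of the arrow is not
crossed by $\gamma$.

Each of $\Delta_0,\dots,\Delta_s$ has exactly one crossed side that is followed by an
uncrossed side. The side $\eta$ preceding it is $[p,l_1]$ in $\Delta_0$, it is $[r_s,q]$ in
$\Delta_s$, and it is the tail of the arrow \eqref{turn} in any other $\Delta_k$. In all
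cases $\eta=[r_k,l_{k+1}]$. If $\eta$ is a side of $P$, there is no arrow to count and
$X(\eta)=1$. This gives the numerator.
\end{proof}

\section{The Caldero-Chapoton algebra as a generalized cluster algebra}\label{proof}

The main theorem rests on the following proposition.

\begin{proposition}\label{ptolemy}
For any four vertices $p_1,p_2,p_3,p_4$ of $P$ in cyclic order,
\begin{equation}\label{pt}
X(p_1,p_3)X(p_2,p_4)=X(p_1,p_2)X(p_3,p_4)+X(p_1,p_4)X(p_2,p_3).
\end{equation}
\end{proposition}

\begin{proof}
Choose $\xi_0,\dots,\xi_{3m-1}\in\mathcal F^2$ such that $\det(\xi_p,\xi_q)=X(p,q)$ for
every edge $[p,q]$ of $T$ with $0\le p<q<3m$. To do so, start with one edge and attach the
triangles of $T$ one at a time. Each triangle brings one new vector, subject to two linear
equations. They are solvable because the two vectors on the attaching edge form a basis.
Put $\lambda(p,q)=\lambda(q,p)=\det(\xi_p,\xi_q)$ for all $0\le p\leq q<3m$. By the
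Pl\"ucker relation, $\lambda$ satisfies \eqref{pt}. It remains to show that
$\lambda(p,q)=X(p,q)$ when $\gamma=[p,q]$ is not an edge of $T$.

For $1\leq k\leq s$ and any vertex $w$ of $\Delta_k$ we have
\[
\lambda(p,w)=\frac{\lambda(p,l_k)\,X(r_k,w)+\lambda(p,r_k)\,X(l_k,w)}{X(\delta_k)} .
\]
This is trivial if $w$ is $l_k$ or $r_k$. Otherwise it is relation \eqref{pt} for
$\lambda$ in the quadrilateral $p,r_k,w,l_k$. Apply it with $k=s$ and $w=q$, then with
$k=s-1$ and $w=l_s,r_s$, and so on down to $k=1$. The result is
\begin{equation}\label{expansion}
\lambda(p,q)=\sum_{S\subseteq\{1,\dots,s\}}\omega(S),\qquad
\omega(S)=\prod_{k=0}^{s}X(r_k^S,l_{k+1}^S)\Big/\prod_{k=1}^{s}X(\delta_k),
\end{equation}
where the superscript $S$ means that $l_k$ and $r_k$ are interchanged for every $k\in S$.

The term $\omega(S)$ vanishes exactly when $r_k^S=l_{k+1}^S$ for some $0<k<s$. This
happens when $k\in S$, $k+1\notin S$ and $l_k=l_{k+1}$, or when $k\notin S$, $k+1\in S$
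and $r_k=r_{k+1}$, and in no other case. By \eqref{turn},
\emph{$\omega(S)\neq0$ if and only if $S$ is closed}.

We claim that $\omega(S)=\x^{g(M(\gamma))+C_Q\e}$ if $S$ is closed and spans a
subrepresentation of dimension vector $\e$. For $S=\emptyset$ this is Lemma \ref{gvector}.
Otherwise choose $k\in S$ that receives no arrow \eqref{turn} from $S$, so that
$S\setminus\{k\}$ is closed too. With $w=r^S_{k-1}$ and $w'=l^S_{k+1}$ we get
\[
\frac{\omega(S)}{\omega(S\setminus\{k\})}
=\frac{X(w,r_k)\,X(l_k,w')}{X(w,l_k)\,X(r_k,w')}.
\]
All four factors are nonzero, so $w$ and $w'$ are the vertices of $\Delta_{k-1}$ and
$\Delta_k$ opposite to $\delta_k$. The two edges in the numerator are then those that
follow $\delta_k$ clockwise in these triangles, and the two in the denominator are those
that precede it. Hence the ratio is $\prod_ix_i^{c_{ij}}$, where $j$ is the orbit of
$\delta_k$. The claim follows by induction on $|S|$.

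By the claim and Lemma \ref{euler}, the sum in \eqref{expansion} is
$\CC_\Lambda(M(\gamma))=X(p,q)$.
\end{proof}

\begin{corollary}\label{three}
Let $p<q<p+m$, and put $u=X(p,q)$ and $v=X(q,p+m)$. Then
\begin{align}
X(p,q+m)&=u+v,\label{long}\\
X(p,p+m)\,X(q,q+m)&=u^2+uv+v^2.\label{trinomial}
\end{align}
\end{corollary}

\begin{proof}
Since $X$ is $\rho$-invariant, relation \eqref{pt} for $p,\,p+m,\,q+m,\,p+2m$ reads
\[
X(p,q+m)\,X(p,p+m)=X(p,p+m)\,v+X(p,p+m)\,u.
\]
The factor $X(p,p+m)$ is nonzero: it is a variable $x_i$ or, by Lemma \ref{euler}, a
nonempty sum of monomials. Cancelling it gives \eqref{long}. Now \eqref{pt} for
$p,\,q,\,p+m,\,q+m$ gives $X(p,p+m)X(q,q+m)=u^2+(u+v)v$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\tau$ be any triangulation of $\Sigma_n$.
\begin{enumerate}
\item[(a)] The seeds obtained by mutation from $(B(\tau),\x)$ are, up to ordering, the
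pairs $\bigl(B(\sigma),(\CC_{\Lambda(\tau)}(M(j)))_{j\in\sigma}\bigr)$, where $\sigma$ runs
over the triangulations of $\Sigma_n$. Flips correspond to mutations.
\item[(b)] We have $\A_{\Lambda(\tau)}=\A(B(\tau))$, and this algebra is isomorphic to
$\A(B(\tau_0))$ for every triangulation $\tau_0$ of $\Sigma_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) For $\sigma=\tau$ the pair is the initial seed. Let $\sigma$ be any triangulation, and
let $k'$ be the arc obtained by flipping $k\in\sigma$. Then $X(k)X(k')$ is the right-hand
side of \eqref{exchange} for the quiver $Q(\sigma)$ and the values $y_j=X(j)$. Indeed, if
$k$ is not pending, this is \eqref{pt} for the quadrilateral of the flip, in which one
pair of opposite sides follows $k$ and the other pair precedes it. If $k$ is pending, it
is \eqref{trinomial}. Now (a) follows from Lemma \ref{flips} by induction on the number of
flips.

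(b) Every arc belongs to a triangulation, so by (a) the cluster variables are the
$X(\gamma)$ with $\gamma$ a short diagonal. By Lemma \ref{indec}, $\A_{\Lambda(\tau)}$ is
generated by the $X(\gamma)$ with $\gamma$ any diagonal. If $\gamma$ is long, \eqref{long}
writes $X(\gamma)$ as a sum of two terms, each of which is a cluster variable or $1$. So
the two algebras coincide. Finally, by (a), $B(\tau_0)$ is the matrix of a seed of
$\A(B(\tau))$. Taking that seed as the initial one gives the isomorphism.
\end{proof}

\section{$E$-rigid representations}\label{rigid}

A decorated representation $\mathcal M=(M,V)$ is \emph{$E$-rigid} if the number
\[
E_\Lambda(\mathcal M)=\dim\End_\Lambda(M)+\sum_i g_i(\mathcal M)\dim M_i
\]
is zero. In this section we determine the indecomposable $E$-rigid representations by a
direct count, which replaces the Auslander--Reiten theory used in \cite{LV}.

\begin{proposition}\label{Erigid}
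For a diagonal $\gamma$ of $P$, the representation $M(\gamma)$ is $E$-rigid if and only if
$\gamma$ is short.
\end{proposition}

\begin{proof}
Negative simples are $E$-rigid and the diagonals of $T$ are short. So let
$\gamma=[p,q]\notin T$ and $M=M(\gamma)$. For an edge $\eta$, let $\nu(\eta)$ be the number
of $\delta_k$ in its orbit. Call $[p,l_1]$ and $[r_s,q]$ the \emph{end edges}. When one
walks along $\gamma$ towards either endpoint, the end edge is the right-hand side of the
last triangle. By Lemma \ref{gvector},
\begin{equation}\label{E}
E_\Lambda(M)=\dim\End_\Lambda(M)+\sum_{\text{end edges }\eta}\nu(\eta)
+\sum_{a\text{ in }\eqref{turn}}\nu(t(a))-\sum_{k=1}^s\nu(\delta_k).
\end{equation}

\emph{Case 1: all $\delta_k$ lie in one sector.} Then $\nu(\delta_k)=1$ for all $k$ and
$\End_\Lambda(M)=\C$, so $E_\Lambda(M)$ is the sum over the end edges. If neither
$\Delta_0$ nor $\Delta_s$ is central, then $\gamma$ lies in the sector and is short. Its
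end edges are uncrossed edges of that sector, so $E_\Lambda(M)=0$. Otherwise $\gamma$
leaves a vertex of the central triangle through the opposite side, so it is long. One end
edge is then in the orbit of that side, and $E_\Lambda(M)>0$.

\emph{Case 2: $\gamma$ crosses two sides of the central triangle.} After a rotation,
$\gamma=[p,p'+m]$ with $0<p,p'<m$, and $\gamma$ is short exactly when $p'\leq p$. Put
$\beta=[2m,p]$ and $\beta'=[2m,p']$. Replacing the action of $\varepsilon$ by zero turns
$M$ into $M(\beta')\oplus M(\beta)$. In $M$, the loop sends the basis vector of $M(\beta')$
at the pending arc to that of $M(\beta)$.

Starting from $2m$, the chords $\beta'$ and $\beta$ cross $c\geq1$ common diagonals and
then enter a last common triangle $\Delta$. There each of them turns left, stops or turns
right, according as its endpoint is greater than, equal to or less than the far vertex of
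$\Delta$. They do different things unless $p'=p$, in which case both stop.

A morphism between $M(\beta')$ and $M(\beta)$, in either direction, is given by a single
scalar on the $c$ common vertices. A morphism $M(\beta')\to M(\beta)$ can be nonzero
exactly when the common part is a quotient of $M(\beta')$ and a subrepresentation of
$M(\beta)$. By \eqref{turn} this means that, in $\Delta$, $\beta'$ does not turn right and
$\beta$ does not turn left; that is, $p'\geq p$. An endomorphism of
$M(\beta')\oplus M(\beta)$ commutes with $\varepsilon$ exactly when its two diagonal
scalars agree and its component $M(\beta)\to M(\beta')$ is zero. Therefore
$\dim\End_\Lambda(M)=1+\mathbf 1_{p'\geq p}$.

Next, $\nu$ equals $2$ on $2c$ consecutive diagonals $\delta_k$ and $1$ on the others. So
the last two sums in \eqref{E} are $(s-1)+(2c-1)+L$ and $s+2c$, where $L\in\{0,1\}$ is the
number of the chords $\beta,\beta'$ that turn left in $\Delta$. The sum over the end edges
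is $1$ if one chord stops in $\Delta$ and the other turns right, and it is $0$ otherwise.
This sum and $L$ add up to $\mathbf 1_{p'\neq p}$. Altogether
\[
E_\Lambda(M)=1+\mathbf 1_{p'\geq p}+\mathbf 1_{p'\neq p}-2=\mathbf 1_{p'>p}.\qedhere
\]
\end{proof}

\begin{corollary}
The map $\CC_\Lambda$ is a bijection from the isomorphism classes of $E$-rigid
indecomposable decorated representations of $\Lambda$ to the cluster variables of
$\A(B(\tau))$.
\end{corollary}

\begin{proof}
By Lemma \ref{indec}, Proposition \ref{Erigid} and Theorem \ref{main}, we only need to see
that distinct arcs $i,j$ have distinct cluster variables. A change of initial seed is a
field automorphism compatible with mutations, so by Theorem \ref{main}(a) we may assume
that $i\in\tau$. Then $X(i)=x_i$. If $j\in\tau$, then $X(j)=x_j$. If $j\notin\tau$, then
$X(j)$ takes a value at least $2$ at $(1,\dots,1)$ by Lemma \ref{euler}.
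\end{proof}

\section{Example}\label{example}

We illustrate the proof with the triangulation of $\Sigma_3$ treated in
\cite[Section 12]{LV}. Here $m=4$, and $\tau$ consists of the orbits $1,2,3$ of the
diagonals $[0,2],[2,4],[0,4]$ of a $12$-gon. The quiver is the cycle $1\to3\to2\to1$ with
the loop $\varepsilon$ at $3$.

The short diagonal $[2,5]$ crosses $[0,4]$, $[8,4]$ and $[6,4]$, so
$(l_1,l_2,l_3)=(0,8,6)$ and $r_1=r_2=r_3=4$. Four of the eight terms of \eqref{expansion}
contain the factor $X(4,4)=0$. The others come from the closed sets $\emptyset$, $\{1\}$,
$\{1,2\}$ and $\{1,2,3\}$, and they give
\[
X(2,5)=\frac{x_1}{x_3}+\frac{x_2}{x_3}+\frac{x_2^2}{x_1x_3}+\frac{x_2}{x_1}
=\frac{x_1^2+x_1x_2+x_2^2+x_2x_3}{x_1x_3}.
\]
The long diagonal $[1,6]$ gives a representation with the same dimension vector that is
not $E$-rigid, and \eqref{long} reads $X(1,6)=1+X(2,5)$. Finally, for the flip of the
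pending arc, \eqref{trinomial} reads $x_3\,X(2,6)=x_1^2+x_1x_2+x_2^2$. These are the values
found in \cite{LV} for the strings denoted there by $\varepsilon b$, $b^{-1}\varepsilon$
and $\varepsilon$.

\begin{thebibliography}{99}

\bibitem{ABCP} I. Assem, T. Br\"ustle, G. Charbonneau-Jodoin and P.-G. Plamondon,
\emph{Gentle algebras arising from surface triangulations}, Algebra Number Theory 4 (2010),
201--229.

\bibitem{ADSS} I. Assem, G. Dupont, R. Schiffler and D. Smith,
\emph{Friezes, strings and cluster variables}, arXiv:1009.3341.

\bibitem{BK} E. Banaian and E. Kelley,
\emph{Snake graphs from triangulated orbifolds}, SIGMA 16 (2020), 138.

\bibitem{BV} E. Banaian and Y. Valdivieso,
\emph{Snake graphs and Caldero-Chapoton functions from triangulated orbifolds},
arXiv:2310.16925.

\bibitem{BL} R. Bautista and S. Liu,
\emph{Covering theory for linear categories with application to derived categories},
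J. Algebra 406 (2014), 173--225.

\bibitem{BB} A. Bia{\l}ynicki-Birula,
\emph{On fixed point schemes of actions of multiplicative and additive groups},
Topology 12 (1973), 99--103.

\bibitem{BZ} T. Br\"ustle and J. Zhang,
\emph{A module-theoretic interpretation of Schiffler's expansion formula}, arXiv:1105.5673.

\bibitem{BR} M. C. R. Butler and C. M. Ringel,
\emph{Auslander-Reiten sequences with few middle terms and applications to string
algebras}, Comm. Algebra 15 (1987), 145--179.

\bibitem{CC} P. Caldero and F. Chapoton,
\emph{Cluster algebras as Hall algebras of quiver representations},
Comment. Math. Helv. 81 (2006), 595--616.

\bibitem{CCS} P. Caldero, F. Chapoton and R. Schiffler,
\emph{Quivers with relations arising from clusters ($A_n$ case)},
Trans. Amer. Math. Soc. 358 (2006), 1347--1364.

\bibitem{CI} G. Cerulli Irelli,
\emph{Quiver Grassmannians associated with string modules},
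J. Algebraic Combin. 33 (2011), 259--276.

\bibitem{CLS} G. Cerulli Irelli, D. Labardini-Fragoso and J. Schr\"oer,
\emph{Caldero-Chapoton algebras}, Trans. Amer. Math. Soc. 367 (2015), 2787--2822.

\bibitem{CS} L. Chekhov and M. Shapiro,
\emph{Teichm\"uller spaces of Riemann surfaces with orbifold points of arbitrary order and
cluster variables}, Int. Math. Res. Not. IMRN (2014), 2746--2772.

\bibitem{DWZ} H. Derksen, J. Weyman and A. Zelevinsky,
\emph{Quivers with potentials and their representations II: applications to cluster
algebras}, J. Amer. Math. Soc. 23 (2010), 749--790.

\bibitem{FZ} S. Fomin and A. Zelevinsky,
\emph{Cluster algebras II: finite type classification}, Invent. Math. 154 (2003), 63--121.

\bibitem{LM} D. Labardini-Fragoso and L. Mou,
\emph{Gentle algebras arising from surfaces with orbifold points of order 3, Part I:
scattering diagrams}, Algebr. Represent. Theory 27 (2024), 679--722.

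\bibitem{LV} D. Labardini-Fragoso and D. Velasco,
\emph{On a family of Caldero-Chapoton algebras that have the Laurent phenomenon},
J. Algebra 520 (2019), 90--135; arXiv:1704.07921.

\bibitem{Li} M. Li,
\emph{Generalized cluster algebra homomorphisms induced by cluster tube embeddings},
arXiv:2610.21822.

\bibitem{MS} G. Musiker and R. Schiffler,
\emph{Cluster expansion formulas and perfect matchings},
J. Algebraic Combin. 32 (2010), 187--209.

\bibitem{PS} C. Paquette and R. Schiffler,
\emph{Group actions on cluster algebras and cluster categories},
Adv. Math. 345 (2019), 161--221.

\bibitem{S1} R. Schiffler,
\emph{A cluster expansion formula ($A_n$ case)}, Electron. J. Combin. 15 (2008), R64.

\bibitem{S2} R. Schiffler,
\emph{On cluster algebras arising from unpunctured surfaces II},
Adv. Math. 223 (2010), 1885--1923.

\end{thebibliography}

\end{document}
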